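\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\BP}{{\bf P}}
\newcommand{\BS}{{\bf S}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\tein}{\widetilde{\Ein}{}^{p,q}}
\newcommand{\tm}{\widetilde{M}}
\newcommand{\tdelta}{\widetilde{\Delta}}
\newcommand{\hdelta}{\widehat{\Delta}}
\newcommand{\tlambda}{\widetilde{\Lambda}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\nil}{\mathrm{n}}
\newcommand{\sem}{\mathrm{s}}
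\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}{$\diamondsuit$ \medskip}

\begin{document}

\title[Nilpotent conformal groups: a short proof]{A short proof of the Frances--Melnick theorem on conformal actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frances and Melnick showed that a connected nilpotent group of conformal transformations of a compact manifold of type $(p,q)$, $1 \leq p \leq q$, has degree at most $2p+1$, and that equality occurs only on quotients of the universal cover of the Einstein universe by cyclic groups. We give a short, self-contained proof. A minimal set replaces the ergodic theory behind the original argument, and a covering space argument replaces the theory of boundaries of conformal embeddings.
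\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n = p+q \geq 3$ with a smooth pseudo-Riemannian metric of type $(p,q)$, where $p \leq q$. The diffeomorphisms that multiply the metric by a positive function form the Lie group $\Conf M$. A question going back to Lichnerowicz asks what can be said about $M$ when this group is too large to preserve a metric in the conformal class. For $p=0$, Lelong-Ferrand \cite{lf} and Obata \cite{obata} showed that $M$ is the round sphere. For $p \geq 1$, the counterpart of the sphere is the \emph{Einstein universe} $\Ein^{p,q}$, and it is characterized up to coverings by several extremal conditions on the group. One is the presence of a simple subgroup of real rank $p+1$ (see \cite{bn}, \cite{fz}). Another, found by Frances and Melnick \cite{fm}, concerns nilpotent subgroups.

We write the lower central series of a Lie algebra as $\h^1 = \h$, $\h^{k+1} = [\h,\h^k]$. If $H$ is a connected nilpotent Lie group with Lie algebra $\h$, its \emph{degree} $d(H) = d(\h)$ is the number of nonzero terms of this series. Actions of $H$ are always assumed to have discrete kernel. Let $\tein$ be the universal cover of $\Ein^{p,q}$. The two main theorems of \cite{fm} are as follows.

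\begin{thm}[Frances--Melnick]
\label{thm.bound}
Suppose $1 \leq p \leq q$ and $p+q \geq 3$. If a connected nilpotent Lie group $H$ acts conformally on a compact connected manifold $M$ of type $(p,q)$, then $d(H) \leq 2p+1$.
\end{thm}

\begin{thm}[Frances--Melnick]
\label{thm.rigidity}
If moreover $d(H) = 2p+1$, then $M$ is conformally diffeomorphic to $\tein/\Phi$ for a subgroup $\Phi < \Conf \tein$. This subgroup has order at most two if $p \geq 2$, and is infinite cyclic if $p=1$.
\end{thm}

The proof in \cite{fm} finds a null translation in the isotropy of some point, deduces conformal flatness from its dynamics, and then studies the developing map. It imports two substantial results. The first is the embedding theorem of Bader, Frances and Melnick \cite{bfm}, a descendant of Zimmer's \cite{zilor}, which depends on invariant measures and the Borel density theorem. The second is Frances's theorem on boundaries of embeddings of Cartan geometries \cite{frances}. Later work has extended the local dynamics (\cite{fm2}, \cite{cm}, \cite{mn}) and treated solvable groups in Lorentz signature \cite{pecastaing}, but we know of no other proof of the theorems above.

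We keep the three stages of \cite{fm}, dispense with both imported results, and use only textbook material. The simplifications are these.
\begin{itemize}
\item The case of the embedding theorem that we need is proved in a few lines by passing to a minimal set (lemma \ref{lmm.embedding}).
\item The facts about nilpotent subalgebras of $\mathfrak{o}(p+1,q+1)$, including the one about their centralizers, are read off from a single grading.
\item One count of weights shows that the Cartan curvature vanishes on lightcones, with no appeal to the Weyl or Cotton tensors. A good choice of frame (lemma \ref{lmm.complete}) removes the need to repeat this argument for a conjugated subalgebra, as is done in \cite[\S 5.2]{fm}.
\item Away from a set of codimension two, the developing map is the pullback of a covering of a curve (proposition \ref{prop.pullback}). This replaces both the gluing of Minkowski components and the boundary theorem.
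\end{itemize}
Ideas taken from \cite{fm} and elsewhere are indicated where they occur.

Section \ref{sec.model} contains the linear algebra and recalls the Cartan connection. Theorem \ref{thm.bound} is proved in section \ref{sec.bound}. Conformal flatness is established in section \ref{sec.flat}, and the proof of theorem \ref{thm.rigidity} is completed in section \ref{sec.global}.

\section{$\Ein^{p,q}$ and nilpotent subalgebras of $\mathfrak{o}(p+1,q+1)$}
\label{sec.model}

\subsection{The model space}

Let $V = \R^{p+1,q+1}$. Choose vectors $e_0, \ldots, e_p$ and $f_0, \ldots, f_p$ with
$$\langle e_i, e_j \rangle = \langle f_i,f_j \rangle = 0, \qquad \langle e_i, f_j \rangle = \delta_{ij}.$$
Their orthogonal complement $V_0$ is positive definite. The space $\Ein^{p,q}$ consists of the null lines in $V$. It equals $G/P$, where $G = \mathrm{PO}(V)$ is its conformal group and $P$ is the stabilizer of $[e_0]$. Put
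$$E = \Span\{e_0,e_1\}, \qquad E' = \Span \{f_0,f_1\}, \qquad \Lambda = \BP(E) \subset \Ein^{p,q}.$$

The space of null rays in $V$ is $\BS^p \times \BS^q$. For $p \geq 2$ it is $\tein$, while for $p=1$ we have $\tein = \R \times \BS^q$. The rays in $E$ form a circle, which for $p=1$ projects bijectively to $\BS^1$. Hence the inverse image $\tlambda \subset \tein$ of $\Lambda$ is connected: it is a circle doubly covering $\Lambda$ if $p \geq 2$, and a line if $p=1$.

Identify $\g = \mathfrak{o}(V)$ with $\wedge^2 V$ by $(u \wedge v) y = \langle v,y \rangle u - \langle u,y \rangle v$, so that $[A, u \wedge v] = Au \wedge v + u \wedge Av$. The elements
$$\xi_u = u \wedge f_0, \qquad u \in W = \{e_0,f_0\}^\perp,$$
satisfy $\xi_u e_0 = u$ and form an abelian complement to $\p$. We will make constant use of
$$T = e_0 \wedge e_1, \qquad K = \xi_{e_1}, \qquad U = \xi_{f_1}.$$
The \emph{null translation} $T$ has image $E$ and kernel $E^\perp$, and $[T,\g] \subset \p$. Its centralizer $\liec \subset \g$ preserves $E$ and contains $K$, so
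\begin{equation}
\label{eq.centralizer}
\liec = \R K \oplus (\liec \cap \p).
\end{equation}
We let $\mathrm{GL}(E)$ act orthogonally on $V$, dually on $E'$ and trivially on $(E \oplus E')^\perp$. It multiplies $T$ by the determinant.

\subsection{Nilpotent subalgebras}

Grade $V = \bigoplus V_k$ by giving $e_i$ the degree $p+1-i$, giving $f_i$ the opposite degree, and placing $V_0$ in degree zero. Then $V_j \perp V_k$ unless $j+k=0$. Let $\g_k \subset \g$ consist of the elements raising degrees by $k$. We have
$$\g_{2p} = e_0 \wedge V_{p-1}, \qquad \g_{2p+1} = \R T, \qquad \g_k = 0 \quad \mbox{for } k > 2p+1.$$
The stabilizer $Q < P$ of the flag $(V_{\geq k})$ has Lie algebra $\q = \g_{\geq 0}$, and $G/Q$ is the compact space of maximal isotropic flags. Since $V_0$ is definite, the nilpotent matrices in $\q$ are exactly the elements of $\lien = \g_{\geq 1}$.

\begin{lmm}
\label{lmm.triangular}
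Let $\liel$ be a subalgebra of $\lien$.
\begin{enumerate}
\item $\liel^{2p+1} \subset \R T$ and $\liel^{2p+2} = 0$.
\item If $A \in \liel^{2p}$ is central in $\liel$, then $A \in \R T$.
\item If $\liel^{2p+1} \neq 0$, then $\liel e_1 \neq 0$.
\end{enumerate}
\end{lmm}

\begin{Pf}
Point (1) follows from $\liel^k \subset \g_{\geq k}$. For the others, note that an element of $\liel^k$ is a sum of products of $k$ elements of $\liel$.

(2) Write $A = e_0 \wedge u + cT$ with $u \in V_{p-1}$, so that $A f_0 = -u - ce_1$. Let $L$ be the projection of $\liel f_1$ to $V_{1-p}$. A product of two elements of $\liel$ sends $f_0$ into $L + V_{\geq 2-p}$. For $X \in \liel$ we have $0 = [X,A] = e_0 \wedge Xu$, so $Xu \in \R e_0$ and $\langle u, Xf_1 \rangle = -\langle Xu, f_1 \rangle = 0$. Thus $u \perp L$.

If $p=1$, then $Af_0 \in L + V_{\geq 1}$ gives $u \in L$, and $u=0$ because $V_0$ is definite. If $p \geq 2$, then $V_{p-1}$ and $V_{1-p}$ are dual lines, so $u = 0$ or $L=0$. In the second case a product of $2p$ elements of $\liel$ sends $f_0$ into $V_{\geq p}$, and again $u=0$.

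(3) If $\liel e_1 = 0$, then $\liel$ kills $E$, so $\liel V \subset E^\perp = V_{\geq 1-p}$. A product of $2p+1$ elements of $\liel$ then has image in $\R e_0$, and so $T \notin \liel^{2p+1}$.
\end{Pf}

Any subalgebra $\liem \subset \g$ consisting of nilpotent matrices is conjugate into $\lien$. Indeed, if $\liem \neq 0$, Engel's theorem gives a nonzero $v \in \liem V$ killed by $\liem$. It is orthogonal to $\liem V$, hence null. Passing to $v^\perp/\R v$, we see by induction that $\liem$ preserves a maximal isotropic flag.

\begin{propn}
\label{prop.algebra}
Let $\liel$ be a nilpotent subalgebra of $\g$.
\begin{enumerate}
\item $d(\liel) \leq 2p+1$, and the center of $\liel$ meets $\liel^{2p}$ in dimension at most one.
\item Suppose $T \in \liel^{2p+1}$. Then some element of $\liel$ generates a flow on $\Lambda$ with exactly one fixed point, and the centralizer of $\liel$ in $G$ fixes $\Lambda$ pointwise.
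\end{enumerate}
\end{propn}

\begin{Pf}
Let $X = X_\sem + X_\nil$ be the Jordan decomposition in $\g$ of $X \in \liel$. As $\liel$ is nilpotent, $V \otimes \C$ is a direct sum of $\liel$-invariant generalized weight spaces, and on each of them $X_\sem$ is the scalar given by a character of $\liel$. Hence $X_\sem$ commutes with $\liel$, the map $X \mapsto X_\nil$ is linear and is the identity on $\liel^2$, and $[X_\nil,Y_\nil] = [X,Y]$. The image $\liel_\nil$ is therefore a subalgebra of nilpotent matrices with $\liel_\nil^k = \liel^k$ for $k \geq 2$. Conjugating it into $\lien$, we get (1) from lemma \ref{lmm.triangular}.

For (2), let $g \in \mathrm{O}(V)$ commute with $\liel$, and let $N \in \g$ be the logarithm of its unipotent part. Both $g$ and $N$ commute with $\liel_\nil$, so $\liem = \liel_\nil + \R N$ is a subalgebra of nilpotent matrices. Since $T \in \liem^{2p+1}$, an element conjugating $\liem$ into $\lien$ preserves $\R T$, and hence $E$. We may thus assume $\liem \subset \lien$.

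If $Ne_1 \neq 0$, then $\liem = \liem' \oplus \R N$, where $\liem'$ is the subalgebra killing $e_1$. But $N$ is central, so $(\liem')^{2p+1} = \liem^{2p+1} \neq 0$, contrary to lemma \ref{lmm.triangular} (3). Therefore $N$ kills $E$.

By the same lemma, there is $X \in \liel$ with $X_\nil|_E \neq 0$. Both $X_\sem$ and $g$ commute with $T$, so they preserve $E$, and their restrictions to this plane are semisimple and commute with $X_\nil|_E$. These restrictions are therefore scalars, which proves both assertions.
\end{Pf}

\subsection{The Cartan connection}

We recall E.~Cartan's description of a conformal structure in dimension at least $3$ (see \cite[\S 1.6]{cs}, \cite[ch 7]{sharpe}). There are a canonical principal $P$-bundle $\pi : B \to M$ and a $\g$-valued $1$-form $\omega$ on $B$. This form is an isomorphism on each tangent space, takes the value $A$ on the vertical field generated by $A \in \p$, and satisfies $R_g^* \omega = \Ad g^{-1} \circ \omega$ for $g \in P$. Conformal local diffeomorphisms lift uniquely to bundle maps preserving $\omega$. For $\Ein^{p,q}$, the bundle is $G$ and $\omega$ is the Maurer--Cartan form.

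The curvature $\mathrm{d}\omega + \frac{1}{2}[\omega,\omega]$ is horizontal and takes values in $\p$. Through $\omega$, it becomes a function
$$\kappa : B \to \wedge^2(\g/\p)^* \otimes \p, \qquad \kappa_{hbg} = g^{-1} \cdot \kappa_b \quad (h \in \Conf M,\ g \in P),$$
and $M$ is conformally flat if and only if $\kappa \equiv 0$. By (\ref{eq.centralizer}), each $\kappa_b$ vanishes on $\liec \times \liec$.

A curve $\gamma$ in $G$ is a \emph{development} of a curve $\beta$ in $B$ if $\gamma^{-1}\gamma' = \omega(\beta')$. A curve in $B$ is determined by a development and by its value at one time. For $\xi \in \g$, we denote by $\exp(b,t\xi)$ the maximal curve starting at $b$ with development $e^{t\xi}$. The formula $\omega((\beta g)') = \Ad g^{-1}\, \omega(\beta') + g^{-1}g'$ holds in $G$ as well as in $B$, and gives the following (compare \cite[\S 4.2]{fm}).

\begin{fact}
\label{fact.development}
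Let $\gamma$ be a development of $\beta$, let $h \in \Conf M$ and $g_0 \in G$, and let $\theta(t) \in \R$ and $g(t) \in P$ be smooth. Then $g_0\, \gamma(\theta(t))\, g(t)$ is a development of $h\, \beta(\theta(t))\, g(t)$.
\end{fact}

Now let $H$ act conformally on $M$. For $b \in B$, define $\iota_b : \h \to \g$ by $\iota_b X = \omega( \frac{\mathrm{d}}{\mathrm{d}t}|_0\, e^{tX}b )$. Then
\begin{equation}
\label{eq.equivariance}
\iota_{hbg} = \Ad g^{-1} \circ \iota_b \circ \Ad h^{-1}.
\end{equation}
The Lie derivative of $\omega$ along $X$ is zero. By Cartan's formula, this means that along any curve $\beta$, with $\xi = \omega(\beta')$,
\begin{equation}
\label{eq.ode}
(\iota_\beta X)' = [\iota_\beta X, \xi] - \kappa_\beta(\iota_\beta X, \xi).
\end{equation}
This is a linear differential equation, so if $\iota_b X$ vanishes for one $b$, it vanishes for all. Thus $\iota_b$ is injective. Taking $\beta(t) = e^{tY}b$ and using (\ref{eq.equivariance}), we also obtain
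\begin{equation}
\label{eq.bracket}
\iota_b[X,Y] = [\iota_b X, \iota_b Y] - \kappa_b(\iota_b X, \iota_b Y).
\end{equation}
In particular, $\iota_b$ is a homomorphism on any subalgebra that it maps into $\liec$.

\section{The degree bound: proof of theorem \ref{thm.bound}}
\label{sec.bound}

For the rest of the paper, $H$ and $M$ are as in theorem \ref{thm.bound}, and $d = d(H) \geq 2p+1$. Fix a nonzero element $Z \in \h^d$, which is central in $\h$, and put
$$h^s = e^{sZ}, \qquad \hdelta = \{ b \in B \ : \ \iota_b Z = T \}, \qquad \Delta = \pi(\hdelta).$$

\begin{thm}
\label{thm.precise}
Under these assumptions:
\begin{enumerate}
\item Every nonempty closed $H$-invariant subset $F \subset M$ meets $\Delta$.
\item For $b \in \hdelta$, the map $\iota_b$ is an injective homomorphism $\h \to \liec$.
\end{enumerate}
\end{thm}

Taking $F=M$, we see that $\h$ embeds in $\g$. Then $d = 2p+1$ by proposition \ref{prop.algebra} (1), and theorem \ref{thm.bound} follows.

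The lemma below is essentially the nilpotent case of the embedding theorem of \cite{bfm}. We use the same equivariant map $b \mapsto \iota_b$, but argue topologically, in the spirit of Gromov's treatment of dense orbits \cite{gromov}.

\begin{lmm}
\label{lmm.embedding}
There is $b \in \pi^{-1}(F)$ such that for every $X \in \h$, some $A \in \lien$ satisfies $\ad A \circ \iota_b = \iota_b \circ \ad X$.
\end{lmm}

\begin{Pf}
The compact space $\pi^{-1}(F)/Q$ contains a minimal nonempty closed $H$-invariant subset. Let $\Sigma \subset B$ be its inverse image, and take $b \in \Sigma$. Every $(H \times Q)$-orbit in $\Sigma$ is dense.

The group $S = \Ad H$ is connected and unipotent, hence algebraic, and $S \times Q$ acts algebraically on $\Hom(\h,\g)$. Orbits of real algebraic actions are locally closed and homeomorphic to the corresponding coset spaces \cite[3.1.3, 2.1.14]{zibook}. By (\ref{eq.equivariance}), $\iota(\Sigma)$ is a union of orbits which all have the same closure. Each is open and dense in that closure, so $\iota(\Sigma)$ is a single orbit $(S \times Q)/R$, where $R$ is the stabilizer of $\iota_b$.

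Let $S_1$ and $S_0$ be the projections to $S$ of $R$ and of its identity component. A connected Lie subgroup of a unipotent group is closed, with quotient diffeomorphic to a vector space, so $S/S_0 \cong \R^k$. The algebraic group $R$ has finitely many components, so $S_0$ has finite index in $S_1$. Since the compact space $\Sigma/Q$ maps continuously onto $S/S_1$, we conclude that $k=0$ and $S_0 = S$.

Passing to Lie algebras, we get for each $X$ a solution $A \in \q$ of the required equation. The operator $\ad A$ is nilpotent on $\iota_b \h$, so its semisimple part $\ad A_\sem$ vanishes there. Thus $A_\nil \in \lien$ is also a solution.
\end{Pf}

\begin{Pf}(of theorem \ref{thm.precise})
(1) Take $b$ as in the lemma and write $\iota = \iota_b$. Let $\lieu$ be the algebra of all $A \in \lien$ with $\ad A \circ \iota \in \iota \circ \ad \h$. Restriction to $\iota \h$ is a homomorphism of $\lieu$ onto $\ad \h$, so
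$$[\lieu^j, \iota \h^k] = \iota [\h^j, \h^k] \qquad \mbox{for all } j,k \geq 1.$$
In particular, $\lieu^{d-1} \neq 0$. As $d-1 \geq 2p$, lemma \ref{lmm.triangular} (2) shows that the last nonzero term of the lower central series of $\lieu$ is $\R T$. Hence $T \in \lieu^{d-1}$ and $[T, \iota \h^2] \subset \iota \h^{d+1} = 0$. So $\iota$ maps $\h^2$ into $\liec$, and is a homomorphism on $\h^2$.

Following \cite[\S 3]{fm}, consider the subalgebra $\liel = \lieu + \iota \h^2$. By induction, $\liel^k = \lieu^k + \iota \h^{k+1}$, so $\liel$ is nilpotent. The elements $T$ and $\iota Z$ are both central in $\liel$, and both lie in $\liel^{d-1} \subset \liel^{2p}$. By proposition \ref{prop.algebra} (1), $\iota Z = cT$ for some $c \neq 0$. If $g \in \mathrm{GL}(E)$ fixes $e_0$ and has determinant $c$, then $bg \in \hdelta$.

(2) Since $Z$ is central and $\iota_b Z = T \in \p$, equation (\ref{eq.bracket}) gives $[T, \iota_b \h] = 0$. So $\iota_b$ maps $\h$ into $\liec$, and is a homomorphism.
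\end{Pf}

\section{Conformal flatness in maximal degree}
\label{sec.flat}

The goal of this section is the local half of theorem \ref{thm.rigidity}.

\begin{propn}
\label{prop.flat}
The manifold $M$ is conformally flat.
\end{propn}

As in \cite[\S 5]{fm}, we show that the curvature vanishes on null geodesics issuing from $\Delta$, and then that these fill a dense part of a neighborhood of each point of $\Delta$.

\subsection{Vanishing along null geodesics}

The use of an $\mathfrak{sl}_2$-triple and its weights in the next proof comes from \cite{cm} and \cite{mn}, where it is applied along such curves to the harmonic curvature. In our situation it applies directly to $\kappa$.

\begin{lmm}
\label{lmm.cone}
Let $b \in \hdelta$, and let $u \in W$ be null with $\langle u,e_1 \rangle \neq 0$. Then $\beta(t) = \exp(b,t\xi_u)$ is defined for all $t \in \R$, and $\kappa$ vanishes along it.
\end{lmm}

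\begin{Pf}
Rescale so that $\langle u,e_1 \rangle = 1$. By Witt's theorem, some $g \in \mathrm{O}(W) < P$ fixes $e_1$ and sends $f_1$ to $u$. Replacing $b$ by $bg \in \hdelta$, we may assume $\xi_u = U$.

On the two planes with bases $(e_0,f_1)$ and $(e_1,-f_0)$, the elements $T$ and $U$ act by $\left(\begin{smallmatrix} 0&1\\0&0 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 0&0\\1&0 \end{smallmatrix}\right)$, and they vanish on $(E \oplus E')^\perp$. Let $a_\lambda \in P$ be given by the scalar $\lambda$ in $\mathrm{GL}(E)$. Multiplying $2 \times 2$ matrices, we find
$$e^{tU} = e^{-sT}\, e^{(t/\lambda) U}\, a_\lambda\, e^{(s/\lambda)T}, \qquad \lambda = 1+st > 0.$$
Since $h^s b = b e^{sT}$, fact \ref{fact.development} turns this into
\begin{equation}
\label{eq.flow}
\beta(t) = h^{-s}\, \beta(t/\lambda)\, a_\lambda\, e^{(s/\lambda)T}.
\end{equation}
For $|s|$ large, the right side is defined on the whole half-line $st \geq 0$, because there $|t/\lambda| \leq 1/|s|$. So $\beta$ is defined on $\R$.

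Say that a vector has weight $k$ if $a_\lambda$ multiplies it by $\lambda^k$. On $\g/\p$, the line $\R K$ has weight $0$ and the remaining weights are negative, so all weights on $\wedge^2(\g/\p)^*$ are at least $1$. The weights on $\p$ are at least $-1$, because the lowest weight $-2$ of $\g$ occurs only on $\R U$. The operators $a_\lambda^{-1}$, $\lambda \geq 1$, are therefore uniformly bounded on $\wedge^2(\g/\p)^* \otimes \p$.

Next, $\kappa_b$ is fixed by $e^{sT}$, which acts trivially on $\g/\p$, so $\kappa_b$ takes values in $\liec$. The weights on $\liec$ are nonnegative, because $\liec$ preserves the flag $E \subset E^\perp$. Hence $a_\lambda^{-1} \cdot \kappa_b \to 0$ as $\lambda \to \infty$.

Now fix $t \neq 0$ and let $st \to +\infty$. Then $s/\lambda \to 1/t$ and $\beta(t/\lambda) \to b$, so (\ref{eq.flow}) gives
$$\kappa_{\beta(t)} = e^{-(s/\lambda)T} a_\lambda^{-1} \cdot \kappa_{\beta(t/\lambda)} \longrightarrow 0.$$
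The case $t=0$ follows by continuity.
\end{Pf}

\subsection{Vanishing near $\Delta$}

The idea of prolonging $\Delta$ by a parabolic flow in $H$ is from \cite[\S 5.2]{fm}, as is the family of triangles used after it.

\begin{lmm}
\label{lmm.complete}
Above each point of $\Delta$ there is $b \in \hdelta$ such that $\alpha(r) = \exp(b,rK)$ is defined, and lies in $\hdelta$, for all $r \in \R$.
\end{lmm}

\begin{Pf}
Take any $b \in \hdelta$ above the given point. Proposition \ref{prop.algebra} (2), applied to $\iota_b \h$, gives $X \in \h$ such that the flow of $A = \iota_b X$ has just one fixed point on $\Lambda$. The stabilizer of $e_0$ in $\mathrm{SL}(E)$ preserves $\hdelta$ and is transitive on $\Lambda \setminus \{[e_0]\}$. Moving $b$ by this group, we may assume that the fixed point is $[e_0]$ or $[e_1]$.

Since $\kappa$ vanishes on $\liec \times \liec$, the solution of (\ref{eq.ode}) along $\alpha$ is $\iota_{\alpha(r)} = \Ad e^{-rK} \circ \iota_b$. So $\alpha$ stays in $\hdelta$ as long as it is defined. Moreover, for small $\epsilon \neq 0$, the complete curve $t \mapsto e^{tX}\alpha(\epsilon)$ has development $e^{tA}e^{\epsilon K}$.

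For $r$ of the same sign as $\epsilon$, the point $e^{rK}[e_0] = [e_0 + re_1]$ lies in the open orbit of $e^{tA}$ in $\Lambda$. On this half-line we can therefore write
$$e^{rK} = e^{\theta(r)A}\, e^{\epsilon K}\, g(r),$$
with $\theta(r) \in \R$ and $g(r) \in P$ smooth, $\theta(\epsilon)=0$ and $g(\epsilon) = 1$. By fact \ref{fact.development}, the curve $e^{\theta(r)X} \alpha(\epsilon) g(r)$ extends $\alpha$ to the half-line. Both signs of $\epsilon$ are allowed, so $\alpha$ is defined on $\R$.
\end{Pf}

\begin{Pf}(of proposition \ref{prop.flat})
The support in $M$ of the curvature is closed and $H$-invariant. By theorem \ref{thm.precise} (1), it suffices to show that $\kappa$ vanishes above a neighborhood of each $x \in \Delta$. Choose $b$ above $x$ and $\alpha$ as in lemma \ref{lmm.complete}.

Let $v \in W$ satisfy $\langle v,e_1 \rangle \neq 0$. For $c = \langle v,v \rangle / (2\langle v,e_1 \rangle)$, the vector $u = v - ce_1$ is null, and $\langle u,e_1 \rangle \neq 0$. By lemma \ref{lmm.cone}, the map
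$$\psi(r,t) = \exp(\alpha(r), t\xi_u)$$
is defined on $\R^2$, and $\kappa$ vanishes on its image. We have $\omega(\partial_t \psi) = \xi_u$, so vanishing of the curvature says that $\eta = \omega(\partial_r \psi)$ satisfies
$$\partial_t \eta = [\eta, \xi_u], \qquad \eta(r,0) = K.$$
As $[K,\xi_u]=0$, it follows that $\eta \equiv K$. The curve $t \mapsto \psi(ct,t)$ thus has constant velocity $cK + \xi_u = \xi_v$, and $\kappa$ vanishes at $\psi(c,1) = \exp(b,\xi_v)$. Such vectors $v$ are dense in $W$, and $v \mapsto \pi(\exp(b,\xi_v))$ is a local diffeomorphism at $0$. So $\kappa$ vanishes above a neighborhood of $x$.
\end{Pf}

\section{The developing map: end of the proof of theorem \ref{thm.rigidity}}
\label{sec.global}

Write $M = \tm/\Gamma$ with $\tm$ simply connected. Replace $H$ by its universal cover, which acts on $\tm$ and commutes with $\Gamma$. By proposition \ref{prop.flat} and Liouville's theorem, there are a conformal local diffeomorphism $D : \tm \to \Ein^{p,q}$ and a homomorphism $\rho : \Conf \tm \to G$ with $D \circ h = \rho(h) \circ D$.

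Compose $D$ with an element of $G$ so that its lift to the Cartan bundles sends a point above some $b \in \hdelta$ to the identity. Then $\rho(e^{X}) = e^{\iota_b X}$ for $X \in \h$, and in particular $\rho(h^s) = e^{sT}$. The group $\rho(\Gamma)$ centralizes $\iota_b \h$, so by proposition \ref{prop.algebra} (2),
\begin{equation}
\label{eq.holonomy}
\rho(\Gamma) \mbox{ fixes } \Lambda \mbox{ pointwise.}
\end{equation}
The action of $H$ on $\Ein^{p,q}$ lifts to $\tein$, and $D$ lifts to an $H$-equivariant map $\delta : \tm \to \tein$. We will show that $\delta$ is bijective.

\subsection{Covering properties of the developing map}

Let $\tdelta = \delta^{-1}(\tlambda)$, a nonempty closed submanifold of dimension one.

\begin{lmm}
\label{lmm.covering}
The map $\delta : \tdelta \to \tlambda$ is a covering.
\end{lmm}

\begin{Pf}
By (\ref{eq.holonomy}), $D$ induces a local diffeomorphism from the compact manifold $\tdelta/\Gamma$ to $\Lambda$, which must be a finite covering. So $\tdelta \to \Lambda$ is a covering, and so is its lift to the connected covering space $\tlambda$.
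\end{Pf}

Let $\Omega \subset \tein$ be the inverse image of $\{[v] \in \Ein^{p,q} : Tv \neq 0\}$. The remaining points outside $\tlambda$ come from null vectors $v \in E^\perp \setminus E$. If $p=1$ there are none, since $E^\perp = E \oplus V_0$. In general they form a submanifold of codimension two, since $v, e_0, e_1$ are linearly independent. The curve $\tlambda$ has codimension $n-1 \geq 2$. It follows that $\Omega$ is dense and that \emph{$\delta^{-1}(\Omega)$ is connected}.

Denote by $\tau^s$ the flow of $Z$ on $\tein$. For $Tv \neq 0$, we have $e^{sT}[v] = [v+sTv] \to [Tv]$ as $s \to \infty$, locally uniformly in $v$. By homotopy lifting, $(s,y) \mapsto \tau^s y$ extends continuously to $[0,\infty] \times \Omega$, with limit $\tau^\infty : \Omega \to \tlambda$. Pulling back the covering of lemma \ref{lmm.covering} by $\tau^\infty$, we obtain a covering space of $\Omega$,
$$\Omega' = \{ (y,z) \in \Omega \times \tdelta \ : \ \tau^\infty y = \delta(z) \}.$$
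We identify it with $\delta^{-1}(\Omega)$ by spreading local inverses of $\delta$ along the flow. This device is classical, and is also used in \cite[\S 6]{fm}; see \cite{erickson} for a general form of it.

\begin{propn}
\label{prop.pullback}
There is a homeomorphism $j : \Omega' \to \delta^{-1}(\Omega)$ with $\delta(j(y,z)) = y$. Consequently, $\tdelta$ is connected.
\end{propn}

\begin{Pf}
Given $(y,z) \in \Omega'$, let $\chi$ be a local inverse of $\delta$ with $\chi(\tau^\infty y) = z$. Choose $s_0$ such that $\tau^s y$ is in the domain of $\chi$ for $s \in [s_0,\infty]$. Since $\chi$ carries the generator of $\tau^s$ to that of $h^s$, the point
$$j(y,z) = h^{-s} \chi(\tau^s y), \qquad s_0 \leq s < \infty,$$
is independent of $s$. It thus depends on $\chi$ only through its germ, which is determined by $z$. By compactness of $[s_0,\infty]$, the same $\chi$ and $s_0$ serve for all nearby points of $\Omega'$, so $j$ is continuous. We have $\delta(j(y,z)) = y$ and $h^s j(y,z) \to z$, so $j$ is injective.

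Cover $\delta^{-1}(\Omega)$ by connected open subsets $O$ such that $\delta$ is injective on $O$ and $\Omega'$ is trivial over $\delta(O)$. Each sheet of $\Omega'$ over $\delta(O)$ gives, through $j$, a section of $\delta$ over $\delta(O)$. Two sections over a connected set which agree at one point are equal. Hence if the image of $j$ meets $O$, then $j$ maps some sheet homeomorphically onto $O$. So $j$ is open and has closed image, and it is onto because $\delta^{-1}(\Omega)$ is connected.

Finally, each component of $\tdelta$ maps onto $\tlambda$, and so contributes a nonempty open and closed subset of the connected space $\Omega'$. There is therefore only one.
\end{Pf}

\subsection{Proof of theorem \ref{thm.rigidity}}

Suppose first that $p=1$. Then $\tlambda$ is a line, so the connected covering $\tdelta \to \tlambda$ is bijective. By proposition \ref{prop.pullback}, $\delta$ is also bijective over $\Omega$. As $\tein = \Omega \cup \tlambda$, the map $\delta$ is bijective.

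Suppose next that $p \geq 2$. The complement of $\delta(\tm)$ is compact, $H$-invariant and disjoint from $\tlambda$. It projects to a closed invariant subset of $\Ein^{p,q}$ disjoint from $\Lambda$. Theorem \ref{thm.precise} applies to the action of $H$ on $\Ein^{p,q}$ itself. For that action $\iota_g Z = (\Ad g^{-1}) T$, so $\hdelta$ is the centralizer of $T$ in $G$, and $\Delta = \Lambda$. Our subset must then be empty, and $\delta$ is onto.

In particular, $\delta$ has a local inverse near the null ray through $e_2$. For small $\epsilon > 0$, the domain of this inverse contains the circle $\ell$ of null rays through
$$v_\theta = e_2 + \epsilon(\cos \theta\, f_1 - \sin \theta\, f_0), \qquad \theta \in \R/2\pi\Z.$$
Since $Tv_\theta = \epsilon(\cos \theta\, e_0 + \sin \theta\, e_1)$, this circle lies in $\Omega$, and $\tau^\infty$ maps it homeomorphically onto $\tlambda$. Composing the local inverse with $j^{-1}$ gives a section of $\Omega'$ over $\ell$, and hence a section of $\tdelta \to \tlambda$. This connected covering is therefore bijective, and $\delta$ is injective on $\delta^{-1}(\Omega)$ by proposition \ref{prop.pullback}. If two points of $\tm$ had the same image, the images of disjoint neighborhoods of them would share a point of the dense set $\Omega$. So $\delta$ is injective.

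In both cases $\delta$ is a conformal diffeomorphism, and it identifies $M$ with $\tein/\Phi$, where $\Phi = \delta \Gamma \delta^{-1}$. By (\ref{eq.holonomy}), $\Phi$ acts on $\tlambda$ by deck transformations of $\tlambda \to \Lambda$, and it acts freely. Thus $\Phi$ embeds in $\Z_2$ if $p \geq 2$, and in $\Z$ if $p=1$. In the latter case $\Phi$ is nontrivial, because $M$ is compact and $\tein$ is not. This proves theorem \ref{thm.rigidity}. $\diamondsuit$

\end{document}
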